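# Near Neighbor Search with $k$ Corrupted Coordinates

Claude

*Autonomous unpublished manuscript*

## Abstract

The $k$-robust distance between two points of $\mathbb R^d$ is their distance after discarding the $k$ coordinates on which they differ most. Har-Peled and Mahabadi [SODA 2017] reduced approximate near neighbor search (ANN) under this distance to ordinary ANN. Their reduction has polynomial overhead, and its guarantee is bicriteria: the reported point is close to the query only after $O(k)$ coordinates are discarded. Respecting $k$ exactly by enumeration costs a factor of $\binom dk$.

We show that neither loss is necessary for $n$ points and $k=o(\log n)$. For every fixed $p\in[1,\infty)$ and $\varepsilon>0$, the robust problem under $\ell_p$ reduces to ordinary ANN under $\ell_p$ with *no* increase in $k$, a factor $1+\varepsilon$ in the approximation, and overhead $n^{o(1)}$. Euclidean $c$-approximate robust search therefore admits every query exponent above $1/(2c^2-1)$, just as if there were no corruptions. Under the Strong Exponential Time Hypothesis, $o(\log n)$ cannot be replaced by $O(\log n)$. We also give a deterministic reduction for all symmetric norms, which loses a factor $O(\log\log d)$ in the approximation. Our reductions adapt errata trees, a tool for string matching with mismatches, to real vectors that need not agree on a single coordinate.

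## 1 Introduction

Near neighbor search is a basic primitive of data analysis. A set of $n$ points is preprocessed so that, if a query has a data point within distance $r$, a data point within distance $cr$ can be found quickly. For many norms this is possible with sublinear query time and a polynomial dependence on the dimension $d$ [2, 5, 10, 11, 13].

Norms tolerate small noise in all coordinates, but they do not tolerate gross errors. One faulty sensor or one mistyped field can move a point arbitrarily far from its true neighbor. Har-Peled and Mahabadi [9] therefore introduced the *$k$-robust distance*, which disregards the $k$ worst coordinates of each pair. For example, $(0.1,\,90,\,0.2,\,5)$ and $(0,\,0.1,\,-70,\,5.1)$ are at $2$-robust $\ell_1$ distance $0.2$. The disregarded coordinates depend on both points, and the triangle inequality fails.

One solution is to build an ANN structure for each of the $\binom dk$ choices of coordinates. This is slower than a linear scan already for $k=11$ and $d=n^{0.1}$. Reducing the dimension first does not help. A random projection spreads one corrupted coordinate over all the others. Hashing coordinates into a few blocks confuses $k+1$ corruptions with $k$ whenever two of them share a block.

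Har-Peled and Mahabadi instead sample coordinates. With about $n^\delta$ ordinary ANN queries, for any fixed $\delta>0$, they find a point that is within distance $O(r)$ after $O(k)$ coordinates are discarded. A refinement for $\ell_1$ brings the loss in distance close to $1$, again with $O(k)$ discarded coordinates. This relaxation is substantial, because the $k$-robust distance of the reported point can be arbitrarily large. Their work leaves open whether $k$ can be respected exactly at a cost comparable to that of ordinary ANN.

### Our Results and Techniques

We answer this question positively for $k=o(\log n)$. A simple conditional lower bound gives a negative answer when $k$ is a large enough multiple of $\log n$. We do not determine the best exponents between these two ranges. Table 1 lists the reductions.

| Reduction | Setting | Discarded | Approximation | Number of ANN queries |
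|---|---|---|---|---|
| Enumeration | any $k$ | $k$ | $c$ | $\binom dk$ |
| Har-Peled and Mahabadi [9] | $\ell_p$, any $k$ | $O(k)$ | $O(1)$ | $\tilde O(n^{\delta})$ |
| **This work** | $\ell_p$, $k=o(\log n)$ | $k$ | $(1+\varepsilon)c$ | $n^{o(1)}$ |
| **This work** | $\ell_1$, $k=O(1)$ | $k$ | $(1+\varepsilon)c$ | $\log^{O(1)}n$ |
| **This work** | symmetric norms, $k=o(\log n)$ | $k$ | $O(c\log\log d)$ | $n^{o(1)}$ |
| **This work** | $\ell_p$, any $k$ | $O(k)$ | $(1+\varepsilon)c$ | $O(n^\delta)$ |

*Table 1: Reductions from robust search to ordinary $c$-approximate search. The parameters $p<\infty$, $\varepsilon$ and $\delta$ are constants, and so is $c$ in the second row.*

Our starting point is the way Bernardini et al. [6, Section 4] handle a mismatch in elastic-degenerate string matching. It builds on the errata trees of Cole et al. [8] and on the variant of Thankachan et al. [15]. A string that leaves a heavy path of a trie is copied, with its letter replaced by the heavy letter, and the copy is labeled with the position of the replacement. Each string has few copies. Two strings with a mismatch have copies that agree, and comparing labels ensures that a position replaced in both is counted once.

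We use such copies to *repair* corrupted coordinates, and we leave the remaining noise to an ordinary ANN structure. The labels keep the number of repaired coordinates at most $k$.

The difficulty is to turn real numbers into letters. For $p>1$, a randomly shifted grid may separate two close points on polynomially many coordinates, far more than an errata tree can absorb. We instead give each trie node its own alphabet, whose heavy letter is a random interval around a median. With a suitable distribution of the radius, the chance of separating two close points can be charged to the chance that they take a light edge together. The latter happens at most $\log n$ times, so only $o(\log n)$ separations are expected, whatever the dimension.

### Other Related Work

Errata trees solve the noiseless case, in which the coordinates that are not discarded must be equal. Their space was recently reduced by Kociumaka and Radoszewski [12] and by Bibbens et al. [7]. All these structures rely on equality of letters.

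Two further ideas that we use are known from other settings. Cutting around a median, at a threshold whose $p$th power is uniform, is the rounding behind Cheeger-type inequalities for $\ell_p$; see [14], and [3] for the use of such inequalities in ANN. The deterministic cuts of Section 5 adapt the separator argument of Indyk for $\ell_\infty$ [10].

### Paper Organization

Section 2 defines the problem and states the main theorems. Section 3 develops errata trees for real vectors. Section 4 applies them to $\ell_p$, and Section 5 to symmetric norms. Section 6 treats large $k$, and Section 7 lists open questions.

## 2 Preliminaries

Logarithms are binary. We assume $n\ge2$, $4\le d\le n^{O(1)}$ and $1\le k\le d$. We work in the real RAM with the floor function, $p$th roots and uniform random reals.

A norm on $\mathbb R^d$ is *symmetric* if it is invariant under permutations and sign changes of the coordinates. Such a norm is monotone: decreasing the absolute value of a coordinate does not increase it. We write $\varphi(k)$ for the norm of a vector with $k$ ones and $d-k$ zeros. Under $\ell_p$ we have $\varphi(k)=k^{1/p}$.

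For $S\subseteq\{1,\dots,d\}$, let $y_{\setminus S}$ be the vector $y$ with the coordinates in $S$ set to zero. The *$k$-robust distance* is
$$\operatorname{dist}_k(x,q)=\min_{|S|\le k}\|(x-q)_{\setminus S}\|.$$

> **$k$-Robust ANN**
>
> **Input:** A set $X\subset\mathbb R^d$ of $n$ points, an integer $k$, a radius $r>0$ and a factor $c>1$.
>
> **Query:** Given $q\in\mathbb R^d$ with $\operatorname{dist}_k(x,q)\le r$ for some $x\in X$, report $y\in X$ with $\operatorname{dist}_k(y,q)\le cr$.

Ordinary ANN is the same problem with no coordinate discarded. A randomized structure must answer each fixed query correctly with probability at least $2/3$.

**Definition 1.** An *$(\alpha,M,Q)$-reduction* consists of two algorithms. The first receives $X,k,r$ and outputs collections of points, called *groups*, of total size at most $M$. Each of these points has an *origin* in $X$. The second maps a query $q$ to at most $Q$ *probes* $(G,q')$, where $G$ is a group and $q'\in\mathbb R^d$. We require:

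- **(R1)** For every probe $(G,q')$ and every $x'\in G$ with origin $x$, we have $\operatorname{dist}_k(x,q)\le\|x'-q'\|$.
- **(R2)** If $x\in X$ and $\operatorname{dist}_k(x,q)\le r$, then some probe $(G,q')$ and some $x'\in G$ with origin $x$ satisfy $\|x'-q'\|\le\alpha r$.
- **(R3)** The two algorithms take $O(Md\log n)$ and $O(Qd\log n)$ time, respectively.

In a *randomized* reduction, (R2) is only required with probability at least $1/2$ for each fixed pair $x,q$.

Given a reduction, we build an ordinary ANN structure with radius $\alpha r$ and factor $c$ on every group. To answer a query, we ask all its probes and report the origin of any answer that lies within $\alpha cr$ of its probe. By (R1) and (R2), this solves $k$-Robust ANN with factor $\alpha c$. If the reduction or the structures are randomized, three independent copies give success probability at least $2/3$.

Our main result concerns $\ell_p$.

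**Theorem 1.** *Fix $p\in[1,\infty)$. For every $k$ and every $\varepsilon\in(0,1]$, there is a randomized $(1+\varepsilon,\Lambda n,\Lambda)$-reduction under $\ell_p$, where*
$$\Lambda=2^{O\left(K\log\left(2+\frac{\log n}{K}\right)\right)}\qquad\text{and}\qquad K=O\!\left(\frac{k}{\varepsilon^p}+\frac{k^{1/p}\log^{1-1/p}n}{\varepsilon}\right).$$
*For fixed $\varepsilon$, we have $\Lambda=n^{o(1)}$ if $k=o(\log n)$, and $\Lambda=\log^{O(1)}n$ if $p=1$ and $k=O(1)$.*

Our second result covers every symmetric norm.

**Theorem 2.** *Fix $\eta\in(0,1]$. Under every symmetric norm, there is a deterministic $(\alpha,M,Q)$-reduction with*
$$\alpha=O(\log\log d),\qquad M=2^{O(k)}n^{1+\eta},\qquad Q=2^{O\left(k\log\left(2+\frac{\log n}{k}\right)\right)}.$$
*Under $\ell_\infty$, the construction by itself solves $k$-Robust ANN with factor $O(\log\log d)$, within the time bounds of (R3).*

We combine these theorems with the following known structures.

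**Lemma 1** ([2])**.** *Let $c>1$ and $\rho_q,\rho_u\ge0$ satisfy*
$$c^2\sqrt{\rho_q}+(c^2-1)\sqrt{\rho_u}\ge\sqrt{2c^2-1}.\tag{1}$$
*Then ANN under $\ell_2$ with factor $c$ can be solved with space $d\,n^{1+\rho_u+o(1)}$ and query time $d\,n^{\rho_q+o(1)}$.*

**Lemma 2** ([4])**.** *For $d=n^{o(1)}$, ANN under any symmetric norm can be solved with factor $(\log\log n)^{O(1)}$, space $n^{1+o(1)}$ and query time $n^{o(1)}$.*

**Corollary 3.** *Let $k=o(\log n)$ and fix $\eta\in(0,1]$. Then $k$-Robust ANN can be solved:*

1. *under $\ell_2$, with factor $c$, space $d\,n^{1+\rho_u+o(1)}$ and query time $d\,n^{\rho_q+o(1)}$, whenever (1) holds strictly, and in particular for every $\rho_q=\rho_u>1/(2c^2-1)$;*
2. *under $\ell_\infty$, deterministically, with factor $O(\log\log d)$, space $d\,n^{1+\eta+o(1)}$ and query time $d\,n^{o(1)}$;*
3. *under any symmetric norm with $d=n^{o(1)}$, with factor $(\log\log n)^{O(1)}$, space $n^{1+\eta+o(1)}$ and query time $n^{o(1)}$.*

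*Proof.* For the first part, fix $\varepsilon$ so small that $c/(1+\varepsilon)$ exceeds $1$ and still satisfies (1). Apply Lemma 1 with this factor to the groups of Theorem 1, whose total size is $n^{1+o(1)}$.

The second part is immediate from Theorem 2.

For the third, choose $T=n^{o(1)}$ with $d=T^{o(1)}$. Among the groups of Theorem 2, scan those of size less than $T$ and apply Lemma 2 to the others. ∎

## 3 Errata Trees over the Reals

The tree has three parameters: an integer *budget* $K\ge k$, a *slack* $w\ge0$ and a *discount* $\beta\in(0,1]$. Theorem 1 needs only the simplest case, $w=0$ and $\beta=1$. For an interval $I$, we write $I^w=I+[-w,w]$.

**Definition 2.** Let $\mu$ be a finitely supported probability distribution on $\mathbb R$, and let $z$ be its smallest median. Thus each of $(-\infty,z)$ and $(z,\infty)$ has mass at most $1/2$. A *cut* for $\mu$ is a partition of $\mathbb R$ into intervals, called *cells*. The cell containing $z$ is *heavy* and the others are *light*. We require that $z\notin I^w$ for every light cell $I$.

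If $I$ is light, then $I^w$ lies on one side of $z$, and so $\mu(I^w)\le1/2$.

Every cut that we use is described by $O(1)$ numbers and can be computed in $O(\log n)$ time per point of the support. A real number lies in $O(1)$ of the intervals $I^w$, and these can be found in constant time.

### 3.1 Construction and Search

The tree has depth $d$. Each node holds *items* $(x,E)$, where $x\in X$ and $E$ is a set of at most $K$ coordinates, the *label* of the item. The *weight* of the item is $\beta^{|E|}$, and the weight of a node is the total weight of its items. The root holds $(x,\emptyset)$ for every $x\in X$. A node of depth $i-1<d$ is expanded as follows.

- **Step 1.** Let $\mu$ be the distribution of $x_i$ when an item $(x,E)$ of the node is drawn proportionally to its weight. Choose a cut for $\mu$, with median $z$ and heavy cell $H$. Each cell corresponds to a child. The child and the edge to it are called heavy or light like the cell.
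- **Step 2.** Pass each item $(x,E)$ to the child of every cell $I$ with $x_i\in I^w$.
- **Step 3.** For each item $(x,E)$ with $x_i\notin H^w$ and $|E|<K$, also pass $(x,E\cup\{i\})$ to the heavy child.

Children without items are not created. By induction, a node holds at most one item of each point.

A query $q$ moves through the tree in the same way, but without slack. Its *states* are pairs $(v,F)$ of a node and a label, starting from the root with $F=\emptyset$. From a state of depth $i-1$, it *follows* the edge of the cell containing $q_i$. If this cell is light and $|F|<K$, it also *substitutes*: it moves to the heavy child with label $F\cup\{i\}$. Moves to missing children are dropped.

**Lemma 3.** *Let $h=\lfloor\log(n/\beta^K)\rfloor$. Every path from the root has at most $h$ light edges, and every query has at most $\binom{h+K}{K}$ states of each depth.*

*Proof.* The root has weight $n$, and every node has weight at least $\beta^K$. The weight does not increase along a heavy edge and at least halves along a light edge. This proves the first claim.

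Encode a state by the decisions, follow or substitute, taken at those steps of its path where $q_i$ was in a light cell. The encoding has at most $h$ decisions of the first kind and at most $K$ of the second. Two distinct states of equal depth take opposite decisions where their paths part, so neither encoding is a prefix of the other. They therefore remain distinct when padded to exactly $h$ decisions of the first kind and $K$ of the second. There are $\binom{h+K}{K}$ such sequences. ∎

### 3.2 Repairing the Points

Fix a leaf $v$, and let $z_i$ be the median used by its ancestor of depth $i-1$. For a point $y$ and a set $A$ of coordinates, let $y^A$ be obtained from $y$ by replacing $y_i$ with $z_i$ for every $i\in A$. The leaf will always be clear from the context. We say that $x$ and $q$ *meet* if some leaf holds an item of $x$ and is reached by a state of $q$.

From now on, let $D$ be such that every cell in the tree has length at most $D-w$.

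**Lemma 4.** *If a leaf $v$ holds $(x,E)$ and $(v,F)$ is a state of $q$, then $\|x^E-q^F\|_\infty\le D$.*

*Proof.* Let $I$ be the cell of the $i$th edge on the path to $v$. If $i\in E$, then $I$ is heavy and $x^E_i=z_i\in I$. Otherwise $x^E_i=x_i\in I^w$. In the same way, $q^F_i\in I$. Hence $|x^E_i-q^F_i|\le D$. ∎

The labels $E$ and $F$ may contain many more than $k$ coordinates, so we repair only subsets of them. Groups are indexed by triples $(v,J,a)$, where $v$ is a leaf, $J$ is a set of coordinates that both sides repair, and $a$ is the number of further repairs made in the data point.

- **Groups.** For every leaf $v$, every item $(x,E)$ of $v$, and all $J\subseteq A\subseteq E$ with $|A|\le k$, insert $x^A$ with origin $x$ into the group $(v,J,|A\setminus J|)$.
- **Probes.** For every leaf state $(v,F)$ of $q$, all $J\subseteq B\subseteq F$, and every integer $a$ with $0\le a\le k-|B|$, probe the group $(v,J,a)$ with $q^B$, if this group exists.

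**Lemma 5.** *Suppose that the tree has at most $M_0$ items of each depth. Then these groups and probes satisfy (R1) and (R3) with*
$$M=3^KM_0,\qquad Q=(k+1)\,3^K\binom{h+K}{K}.$$
*They satisfy (R2) with $\alpha=1+D\varphi(k)/r$ for every pair $x,q$ that meets.*

*Proof.* A label has at most $3^K$ nested pairs of subsets. Together with Lemma 3, this gives $M$ and $Q$.

For (R3), store labels as linked lists with shared tails, and keep the children of each node sorted. Each item and each state then costs $O(\log n)$ time. Keep the groups of a leaf in a trie over the sorted elements of $J$ followed by $a$. Producing a repaired point and locating its group takes $O(d\log n)$ time.

For (R1), let $x^A$ belong to a group $(v,J,a)$ probed with $q^B$. Since $J\subseteq B$,
$$|A\cup B|\le|A\setminus J|+|B|=a+|B|\le k.$$
The vectors $x^A-q^B$ and $x-q$ agree outside $A\cup B$. Monotonicity gives $\operatorname{dist}_k(x,q)\le\|x^A-q^B\|$.

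For (R2), let $|S|\le k$ and $\|(x-q)_{\setminus S}\|\le r$. Suppose that the leaf $v$ holds $(x,E)$ and that $(v,F)$ is a state of $q$. Take
$$A=E\cap S,\qquad B=F\cap S,\qquad J=A\cap B.$$
Then $|A\setminus J|+|B|=|A\cup B|\le k$, so the group $(v,J,|A\setminus J|)$ contains $x^A$ and is probed with $q^B$. Outside $S$, the vector $x^A-q^B$ equals $x-q$. On $S$ it equals $x^E-q^F$, whose entries are at most $D$ in absolute value by Lemma 4. Thus $\|x^A-q^B\|\le r+D\varphi(k)$. ∎

It remains to choose cuts with short cells for which close pairs meet within a small budget.

## 4 $k$-Robust ANN under $\ell_p$

In this section we set
$$w=0,\qquad\beta=1,\qquad\theta=\frac{\varepsilon r}{2k^{1/p}}.$$

### 4.1 Random Cuts

Draw independent $t_1,\dots,t_d\in[0,1]$ with $\Pr[t_i\le u]=u^p$. At a node of depth $i-1$ with median $z$, the heavy cell is $[z-\theta t_i,\,z+\theta t_i]$. The light cells are the intervals
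$$\big(z+\theta(t_i+j),\ z+\theta(t_i+j+1)\big],\qquad j=0,1,2,\dots,$$
and their mirror images about $z$. Every cell has length at most $D=2\theta$.

The next lemma says that two values are unlikely to be separated unless one of them is likely to be in a light cell.

**Lemma 6.** *Fix $z,y,y'\in\mathbb R$, and draw $t_i$. Let $\pi$ be the probability that at least one of $y,y'$ lies in a light cell. Then*
$$\Pr[y\text{ and }y'\text{ lie in different cells}]\le\frac{p\,|y-y'|}{\theta}\,\pi^{1-1/p},$$
*where $0^0=1$.*

*Proof.* After translating and scaling, we may assume $z=0$, $\theta=1$ and $y\le y'$. Let $m=\min\{1,\max\{|y|,|y'|\}\}$. One of the two values lies in a light cell exactly when $t_i<\max\{|y|,|y'|\}$. Hence $\pi=m^p$.

If the values lie in different cells, then $[y,y']$ contains one of the endpoints $\pm(t_i+j)$. Since $t_i$ has density $pu^{p-1}$ on $[0,1]$, the expected number of endpoints in $[y,y']$ is
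$$\int_y^{y'}p\,\big(|u|-\lfloor|u|\rfloor\big)^{p-1}\,du\le p\,(y'-y)\,m^{p-1}.$$
The lemma follows from $m^{p-1}=\pi^{1-1/p}$. ∎

### 4.2 Counting the Splits

We choose the budget as
$$K=k+\left\lceil(2b)^p+4b\log^{1-1/p}n\right\rceil,\qquad\text{where } b=\frac{pr}{\theta}=\frac{2p\,k^{1/p}}{\varepsilon}.\tag{2}$$

**Lemma 7.** *If $x\in X$ and $\operatorname{dist}_k(x,q)\le r$, then $x$ and $q$ meet with probability at least $1/2$.*

*Proof.* Let $\Delta=x-q$, and fix $S$ with $|S|\le k$ and $\|\Delta_{\setminus S}\|_p\le r$.

We walk down from the root. At step $i$, consider the cut of the current node. If $x_i$ and $q_i$ lie in the same cell, we move to the child of this cell. Otherwise we call the step a *split*. At the first $K$ splits we move to the heavy child, and at the $(K+1)$st split the walk fails and stops.

Along the walk, the labels of $x$ and $q$ grow only at splits, by at most one element each. By induction, every node of the walk exists, holds an item of $x$, and is reached by a state of $q$. It therefore suffices to bound the probability of failure.

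Let $\sigma_i$ indicate that step $i$ takes place and is a split. Let $\tau_i$ indicate that step $i$ takes place and that $x_i,q_i$ lie in the same light cell. Then $\sigma_i+\tau_i$ indicates that step $i$ takes place and that at least one of $x_i,q_i$ lies in a light cell. Each step with $\tau_i=1$ uses a light edge, so Lemma 3 gives
$$\sum_i\tau_i\le\log n.\tag{3}$$

The values $t_1,\dots,t_{i-1}$ determine whether step $i$ takes place. If it does, they also determine the current node and its median. Since $t_i$ is independent of them, Lemma 6 gives
$$\mathbb E[\sigma_i\mid t_1,\dots,t_{i-1}]\le\frac{p|\Delta_i|}{\theta}\,\big(\mathbb E[\sigma_i+\tau_i\mid t_1,\dots,t_{i-1}]\big)^{1-1/p}.$$
The function $u\mapsto u^{1-1/p}$ is concave, so Jensen's inequality yields
$$\mathbb E[\sigma_i]\le\frac{p|\Delta_i|}{\theta}\,\big(\mathbb E[\sigma_i+\tau_i]\big)^{1-1/p}.$$

Let $s=\sum_{i\notin S}\mathbb E[\sigma_i]$. Summing over $i\notin S$ and using Hölder's inequality and (3), we obtain
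$$s\le\frac p\theta\,\|\Delta_{\setminus S}\|_p\Big(\sum_{i\notin S}\mathbb E[\sigma_i+\tau_i]\Big)^{1-1/p}\le b\,(s+\log n)^{1-1/p}.$$
If $s\ge\log n$, then $s\le b(2s)^{1-1/p}$, which means $s\le2^{p-1}b^p$. Otherwise $s\le2b\log^{1-1/p}n$. In both cases $2s\le K-k$ by (2).

A walk that fails has at least $K+1-k$ splits outside $S$. By Markov's inequality, this has probability at most $s/(K+1-k)\le1/2$. ∎

### 4.3 Wrapping-up

Since $w=0$, the items of a point $x\in X$ are exactly the states that $x$ would have as a query. By Lemma 3, each depth has at most $M_0=n\binom{h+K}{K}$ items, where $h=\lfloor\log n\rfloor$. Moreover, $D\varphi(k)=2\theta k^{1/p}=\varepsilon r$.

Lemmas 5 and 7 thus give a randomized $(1+\varepsilon,\Lambda n,\Lambda)$-reduction with
$$\Lambda=(k+1)\,3^K\binom{h+K}{K}\le\Big(6e\Big(1+\frac{\log n}{K}\Big)\Big)^K.$$

Now fix $\varepsilon$. If $k=o(\log n)$, then (2) gives $K=o(\log n)$. Since $u\log(2+1/u)\to0$ as $u\to0$, we get $\Lambda=n^{o(1)}$. If $p=1$ and $k=O(1)$, then $K=O(1)$ and $\Lambda=\log^{O(1)}n$. This proves Theorem 1.

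## 5 $k$-Robust ANN under Symmetric Norms

Under $\ell_\infty$, two close points may differ by $r$ in every coordinate, and the charging argument of Lemma 7 is no longer enough. We use the slack to avoid splits caused by noise, and we choose the cuts so that the slack creates few items. Set
$$w=\frac{r}{\varphi(k)},\qquad K=2k,\qquad\beta=\frac\eta8.$$

**Lemma 8.** *For any choice of cuts, if $x\in X$ and $\operatorname{dist}_k(x,q)\le r$, then $x$ and $q$ meet. They do so with labels contained in $U=\{i:|x_i-q_i|>w\}$.*

*Proof.* Let $|S|\le k$ and $\|(x-q)_{\setminus S}\|\le r$. If $|U\setminus S|\ge k$, then symmetry and monotonicity give $\|(x-q)_{\setminus S}\|>w\varphi(k)=r$, a contradiction. Hence $|U|\le K$.

Walk down from the root. At a step $i\notin U$, move to the child of the cell $I$ containing $q_i$. Since $x_i\in I^w$, neither label changes. At a step $i\in U$, move to the heavy child, which adds at most the element $i$ to each label. The budget is never exceeded. ∎

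The following choice of cuts uses the doubly exponential decay argument of Indyk [10]. It leaves some room to pay for the items added in Step 3.

**Lemma 9.** *Every distribution $\mu$ has a cut with cells of length $O(w\eta^{-1}\log\log d)$ such that*
$$\sum_{I\text{ light}}\mu(I^w)^{1+\eta}\le(1-\beta)\lambda+\frac4d,$$
*where $\lambda=1-\mu(H^w)$ and $H$ is the heavy cell.*

*Proof.* We describe the part of the cut to the right of the median $z$. The left part is obtained in the same way after a reflection.

Let $f_j$ be the mass of $(z+2jw,\infty)$, so that $f_0\le1/2$. Call $j$ *good* if $f_j\le1/d$ or $f_{j+1}\ge f_j^{1+\eta/2}$. If none of $0,\dots,j-1$ is good, then $f_j\le2^{-(1+\eta/2)^j}$. The first good $j$ is therefore $O(\eta^{-1}\log\log d)$. Fix this $j$, and let the closed interval $H$ end at $y_0=z+(2j+1)w$. The mass to the right of $H^w$ is then $f_{j+1}$.

Let $L=\lceil8/\eta\rceil$, and let $y_m=y_0+2mw$ for $m\ge1$. The windows $(y_m-w,y_m+w]$ are disjoint and lie in $(z+2jw,\infty)$. For some residue class of $m$ modulo $L$, their total mass is thus at most $f_j/L$. Divide $(y_0,\infty)$ at the points $y_m$ of this class into cells that are open on the left and closed on the right. These cells have length at most $2wL$.

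For each such cell $I$, the interval $I^w$ lies in $(z+2jw,\infty)$. It therefore avoids $z$ and has mass at most $f_j$. A value belongs to at most two of these intervals, and it belongs to two only if it lies in a chosen window. Summing over the cells on the right,
$$\sum_I\mu(I^w)^{1+\eta}\le f_j^{\eta}\sum_I\mu(I^w)\le\Big(1+\frac\eta8\Big)f_j^{1+\eta}.$$
If $f_j\le1/d$, this is at most $2/d$. Otherwise $f_j^{1+\eta/2}\le f_{j+1}$, and also $f_j^{\eta/2}\le2^{-\eta/2}\le1-\eta/4$. The sum is then at most
$$\Big(1+\frac\eta8\Big)\Big(1-\frac\eta4\Big)f_{j+1}\le(1-\beta)f_{j+1}.$$
Adding the bounds for the two sides proves the lemma. ∎

**Lemma 10.** *With the cuts of Lemma 9, each depth has at most $e^4(n/\beta^K)^{1+\eta}$ items.*

*Proof.* Consider a node of weight $W$. The child of a light cell $I$ has weight $\mu(I^w)W$. The heavy child has weight at most $(1-\lambda+\beta\lambda)W$. Since $1-\lambda+\beta\lambda\le1$, the $(1+\eta)$th powers of the weights of the children sum to at most
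$$\Big(1-\lambda+\beta\lambda+(1-\beta)\lambda+\frac4d\Big)W^{1+\eta}=\Big(1+\frac4d\Big)W^{1+\eta}.$$
The sum of $W^{1+\eta}$ over the nodes of any one depth is therefore at most $e^4n^{1+\eta}$. A node of weight $W$ satisfies $W\ge\beta^K$, so it has at most $W/\beta^K\le(W/\beta^K)^{1+\eta}$ items. ∎

*Proof of Theorem 2.* Recall that $\eta$ is fixed. By Lemma 9 we can take $D=O(w\log\log d)$, so that $1+D\varphi(k)/r=O(\log\log d)$. By Lemma 10 we can take $M_0=2^{O(k)}n^{1+\eta}$. Finally, $h=\log n+O(k)$. Lemmas 5 and 8 now give the reduction.

Under $\ell_\infty$ we have $w=r$. Keep only the repaired points with $A=E$ and the probes with $B=F$. By Lemma 4, every point of a probed group is then within distance $D$ of the probe. By (R1), its origin is at $k$-robust distance at most $D=O(r\log\log d)$ from $q$. We may thus report the origin of any point of any probed group.

It remains to see that some group is probed. If $|S|\le k$ and $\|(x-q)_{\setminus S}\|_\infty\le r$, then the set $U$ of Lemma 8 is contained in $S$. The point and the probe used in the proof of (R2) then have $A=E\cap S=E$ and $B=F\cap S=F$, so both are kept. ∎

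## 6 Many Corrupted Coordinates

We first show that some bound on $k$ is necessary. We use the Strong Exponential Time Hypothesis (SETH), for randomized algorithms, through the following result.

**Lemma 11** ([1])**.** *Assume SETH. For every $\xi>0$ there is a constant $C$ such that a closest red–blue pair under Hamming distance, among $n$ red and $n$ blue points of $\{0,1\}^{C\log n}$, cannot be found in $O(n^{2-\xi})$ time.*

**Proposition 4.** *Assume SETH. For every $\xi\in(0,1)$ there is a constant $C$ such that, for every $p\in[1,\infty]$ and every $c>1$, $k$-Robust ANN under $\ell_p$ with $k\le d\le C\log n$ cannot be solved with preprocessing time $O(n^{2-\xi})$ and query time $O(n^{1-\xi})$.*

*Proof.* Take $C$ from Lemma 11 applied to $\xi/2$, and let $r=1/(2c)$. The $k$-robust distance of two binary vectors is $0$ if their Hamming distance is at most $k$, and it is at least $1>cr$ otherwise.

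Pairs at Hamming distance $0$ are found by sorting. For every $k=1,\dots,d$, build $O(\log n)$ independent structures on the red points and query them with all blue points. With high probability, a closest pair is among the answers. This takes $n^{2-\xi}\log^{O(1)}n$ time, contradicting Lemma 11. ∎

Locality-sensitive hashing solves ordinary ANN under $\ell_1$ and $\ell_2$ within such bounds for a suitable constant $c$ [11]. For these norms, the overhead $n^{o(1)}$ of Theorem 1 therefore cannot extend to all $k=O(\log n)$ unless SETH fails.

For large $k$, we can still keep the loss in distance arbitrarily small by relaxing the number of discarded coordinates. Har-Peled and Mahabadi [9] give a result of this type for $\ell_1$. We borrow their sampling and truncation of coordinates.

**Proposition 5.** *Fix $p\in[1,\infty)$ and $\varepsilon,\delta\in(0,1)$. There is a constant $C$ such that the following holds under $\ell_p$ for every $k$. Using ordinary ANN structures with factor $c$ on sets of total size $O(n^{1+\delta})$, and $O(n^\delta)$ queries to them, we can report with probability at least $2/3$ a point $y\in X$ with*
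$$\operatorname{dist}_{Ck}(y,q)\le(1+\varepsilon)cr,$$
*whenever some $x\in X$ has $\operatorname{dist}_k(x,q)\le r$.*

*Proof.* We may assume that $n$ is large. Let $\gamma=\varepsilon/5$. There is a constant $\kappa>0$ such that Theorem 1, with accuracy $\gamma$ and at most $k'=\lfloor\kappa\log n\rfloor$ discarded coordinates, has $\Lambda=O(n^\delta)$. If $k\le k'$, we are done.

Otherwise, keep each coordinate independently with probability $\nu=\gamma k'/(4k)$. Write $\operatorname{dist}'$ for the $k'$-robust distance on the kept coordinates. Apply Theorem 1 to this distance, with radius $r'=((1+\gamma)\nu)^{1/p}r$.

Let $|S|\le k$ and $\|(x-q)_{\setminus S}\|_p\le r$. By Markov's inequality, more than $k'$ elements of $S$ are kept with probability at most $\gamma/4$. By the same inequality, the kept terms of $\sum_{i\notin S}|x_i-q_i|^p$ sum to at most $(r')^p$ with probability at least $\gamma/(1+\gamma)\ge\gamma/2$. Hence $\operatorname{dist}'(x,q)\le r'$ with probability at least $\gamma/4$.

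We claim that, for a large enough integer constant $C$, each $y\in X$ satisfies
$$\operatorname{dist}'(y,q)^p\ge(1-\gamma)\,\nu\,\operatorname{dist}_{Ck}(y,q)^p\tag{4}$$
with probability at least $1-n^{-2}$. This is trivial if the right side is zero. Otherwise, let $u>0$ be the $(Ck)$th largest of the numbers $|y_i-q_i|^p$, and let $g_i=\min\{1,|y_i-q_i|^p/u\}$. The sum of the kept $g_i$ has expectation
$$m=\nu\Big(Ck+\frac{\operatorname{dist}_{Ck}(y,q)^p}{u}\Big)\ge\frac{C\gamma k'}{4}.$$
By the Chernoff bound, this sum is below $(1-\gamma)m$ with probability at most $e^{-\gamma^2m/2}\le n^{-2}$. Discarding $k'$ coordinates lowers it by at most $k'\le(1-\gamma)\nu Ck$. Both of the last two inequalities hold once $C$ is large enough. Multiplying by $u$ gives (4).

Thus, with probability at least $\gamma/12-1/n$, inequality (4) holds for all of $X$ and we find $y$ with $\operatorname{dist}'(y,q)\le(1+\gamma)cr'$. Such a point satisfies
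$$\operatorname{dist}_{Ck}(y,q)\le\frac{(1+\gamma)^2}{1-\gamma}\,cr\le(1+\varepsilon)cr.$$
Answers can be verified directly, so a constant number of independent repetitions suffices. ∎

## 7 Open Questions

Our reductions show that $o(\log n)$ corrupted coordinates do not affect the exponents of near neighbor search under $\ell_p$ for finite $p$. Three questions remain.

1. For constant $k$, the overhead of Theorem 1 under $\ell_2$ is $2^{O(\sqrt{\log n}\log\log n)}$. Can it be made polylogarithmic, as it is under $\ell_1$?
2. What are the best exponents for $k=\kappa\log n$, as a function of the constant $\kappa$?
3. Does Theorem 1 extend to $k$ insertions and deletions of coordinates, in addition to replacements?
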